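# Borel–Padé vs Borel–Weniger method at large orders: exact rates in a QED and a QCD example

Claude

*Autonomous unpublished manuscript*

**Abstract.** From approximants built on four and six coefficients, Cvetič and Yu [1] suggested that Borel–Padé resummation outperforms Borel–Weniger resummation when the positive Borel axis is free of singularities. With singularities on that axis, their evidence was mixed. We determine the behavior of both methods for the Euler–Heisenberg Lagrangian as the number $N$ of coefficients grows. For every constant field, the Borel–Padé error is $e^{-\kappa N+o(N)}$ with an explicit $\kappa>0$. Even a method that knows all the Borel poles can at best guarantee the exponent belonging to half the field strength. In a pure magnetic field, the Borel–Weniger error decreases only as $e^{-c\sqrt N}$. When both field invariants are nonzero, Borel–Weniger diverges exponentially whenever it is defined, however weak the field. It also diverges for the Bjorken sum rule in the large-$\beta_0$ limit.

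PACS numbers: 11.15.Bt, 11.15.Tk, 12.20.-m, 02.30.Mv

## I. INTRODUCTION

The purpose of this letter is to decide by proof which of two resummation methods makes better use of a long truncated perturbation series. Both replace the Borel transform by a rational function and then perform the Laplace integral. As in [1], poles on the positive axis are treated by the principal value, that is, by the real part of the integral taken just above the axis. The letters $c,C$ denote positive constants independent of the order.

**(1)** Our first example is the one-loop Euler–Heisenberg Lagrangian [2]. Let $a,b\ge0$, not both zero, be the invariant electric and magnetic field strengths in units of $m_e^2/e$. They are called $\tilde a,\tilde b$ in [1]. Then $L=8\pi^2\delta\mathcal L/m_e^4$ is

$$
L=\int_0^\infty e^{-s}s\,f(s^2)\,ds,\qquad 
f(s^2)=-\frac1{s^2}\Big[ab\cot(as)\coth(bs)+\frac{a^2-b^2}{3}-\frac1{s^2}\Big].\tag{1}
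$$

The path is a ray with $0<\arg s<\pi/2$, and $\mathrm{Im}\,L$ describes pair creation. The Ramanujan–Sitaramachandrarao partial fraction identity (see [3]) gives

$$
f(z)=\int\frac{d\sigma(t)}{1-tz}=\sum_{j\ge0}\gamma_jz^j .\tag{2}
$$

Here $\sigma$ is the positive measure with nodes and weights, for $k\ge1$,

$$
t_k^+=\frac{a^2}{(k\pi)^2},\quad \sigma_k^+=\frac{2a^3b\coth(k\pi b/a)}{(k\pi)^3};\qquad
t_k^-=-\frac{b^2}{(k\pi)^2},\quad \sigma_k^-=\frac{2ab^3\coth(k\pi a/b)}{(k\pi)^3}.\tag{3}
$$

If $ab=0$, one family survives, with weights $2t_k^2$. The perturbation series is $\sum_j(2j+1)!\,\gamma_j$, and both methods use $\gamma_0,\dots,\gamma_{N-1}$.

For $N=2m$, the Borel–Padé approximant [4] $BP_N$ is (1) with $f$ replaced by its Padé approximant $R_m=[m-1/m]$. Let $Q_m$ be the orthonormal polynomials of $\sigma$. Then $R_m$ is the $m$-point Gauss quadrature of (2), see [5], and orthogonality gives

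$$
f-R_m=\frac{M_m(z)}{Q_m(1/z)^2},\qquad \int\frac{Q_m\,d\sigma}{1-tz}=\frac{M_m(z)}{Q_m(1/z)},\qquad M_m(z)=\int\frac{Q_m^2\,d\sigma}{1-tz}.\tag{4}
$$

The poles of $R_m$ are real. Hence $\mathrm{Re}\,BP_N$ is the principal value approximant $[N-1/N]$ of [1].

Weniger's delta transformation [6] was advocated for field theory in [7]. Let $F_j=\sum_{i\le j}\gamma_iz^i$ and $n=N-2$. With the usual parameter $\zeta=1$ it reads

$$
\delta_n(z)=\frac{\sum_{j=0}^n p_{nj}z^{-j}F_j(z)/\gamma_{j+1}}{\sum_{j=0}^n p_{nj}z^{-j}/\gamma_{j+1}},\qquad p_{nj}=(-1)^j\binom nj\binom{n+j-1}{j}.\tag{5}
$$

The Borel–Weniger approximant $BW_N$ is the principal value of (1) with $f$ replaced by $\delta_n$. For $a=b$ it is undefined, because the odd $\gamma_j$ vanish.

The authors of [1] compared the methods at $N=4,6$. They found Borel–Padé better for the Lagrangian, except at $b/a=5$. Jentschura, Weniger and Soff [8] related the magnetic result to Wynn's theorem on sums of geometric series, which concerns a fixed denominator degree. They also proposed using the known pole positions. Later Borel–Padé reconstructions of (1) are numerical [9].

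Rates are known for other series. Costin and Dunne [10] found a Borel–Padé error $\exp(-cN^{2/3})$ for a model with a branch cut. Borghi and Weniger, and later Borghi [11], analyzed the delta transformation applied directly to series with Gamma-function coefficients. We have found no earlier determination of the rate of either Borel method for (1).

To state the results, define $\alpha,\beta\ge0$ by

$$
\int_0^\alpha\frac{\sqrt u\,du}{\sqrt{(\alpha-u)(u+\beta)}}=a,\qquad \int_{-\beta}^0\frac{\sqrt{-u}\,du}{\sqrt{(\alpha-u)(u+\beta)}}=b.\tag{6}
$$

There is exactly one solution. Indeed, as $[-\beta,\alpha]$ is shifted to the right at fixed length, the first integral increases from zero and the second decreases to zero, and both are homogeneous of degree $1/2$. For $\mathrm{Im}\,u<0$, and also for $u>0$ if $a=0$, put

$$
\Psi(u)=\int_0^u\frac{\sqrt v\,dv}{\sqrt{v-\alpha}\sqrt{v+\beta}},\qquad G(u)=\operatorname{arccosh}\frac{2u-\alpha+\beta}{\alpha+\beta},\tag{7}
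$$

with principal branches. Thus $g=\mathrm{Re}\,G$ is the Green function of $[-\beta,\alpha]$. We show below that $\Psi(u)=\psi$ has a unique solution $u_\psi$ for each $\psi>0$. Set $\kappa(a,b)=g(u_{1/2})>0$.

**Theorem 1.** (a) For every field,

$$
\lim_{N\to\infty}N^{-1}\ln|BP_N-L|=-\kappa(a,b).\tag{8}
$$

For pure magnetic and pure electric fields,

$$
\kappa(0,b)=2\operatorname{arccosh}\Big(1+\frac1{2b}\Big),\qquad \kappa(a,0)=2\,\mathrm{Re}\operatorname{arccosh}\Big(1+\frac i{2a}\Big).\tag{9}
$$

(b) Consider all measures $\tilde\sigma$ with $\frac12\sigma\le\tilde\sigma\le\frac32\sigma$, so that the poles are known and the residues are known to within 50%. Equation (8) holds for each of them. The smallest worst-case error of any rule that estimates their Borel sums from $N$ coefficients is $\exp[-N\kappa(a/2,b/2)+o(N)]$.

**Theorem 2.** Let $n=N-2\to\infty$.

(a) Let $ab>0$ and $a\ne b$. Put $q=\min(a/b,b/a)$, $\rho=q+\sqrt{1+q^2}$ and $\ell=\pi q/a$. Then $BW_N\to+\infty$, with

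$$
BW_N\sim\sigma_1^+\max\Big(1,\frac{a^2}{b^2}\Big)\,\ell\,(1+q^2)^{5/4}\sqrt{\frac{2\pi n}{q}}\;\rho^{2n}e^{-\sqrt{8\ell n}}.\tag{10}
$$

(b) For $a=0$,

$$
BW_N-L=4\sqrt2\,\pi^{-5/2}b^3\sqrt n\;e^{-\sqrt{8\pi n/b}}\,[S_n+o(1)],\tag{11}
$$

where

$$
S_n=\sum_{M\ge2}c_M(M^2-1)^{1/4}\cos\Big(2n\arcsin\frac1M-\frac\pi4\Big),\qquad c_M=M^{-4}\prod_{\text{prime }p\mid M}(1-p^{-2}).
$$

The sequence $S_n$ is bounded, and $|S_n|>0.003$ whenever $n\not\equiv2\pmod 3$.

(c) For $b=0$, integrate $\delta_n$ along $\arg s=\pi/4$ instead of taking the principal value. Then (11) holds with $b$ replaced by $-ia$.

In particular, the exception at $b/a=5$ seen in [1] is transient. Theorem 1 follows from two lemmas, which we prove first.

*Asymptotics of the Padé denominators.* The first lemma adapts the constrained equilibrium method of Rakhmanov and of Dragnev and Saff [12]. For unbounded node sets, and for limit distributions written as averages of arcsine laws, see Kuijlaars and Van Assche [13].

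**Lemma 1.** Let $\Omega=\mathbb C\setminus\mathbb R$, or $\Omega=\mathbb C\setminus(-\infty,0]$ if $a=0$. Put

$$
h_m(\xi)=m^{-1}\ln|Q_m(\xi/m^2)|,\qquad h(\xi)=\int_0^1g(v^2\xi)\,dv .
$$

Then $h_m-h\to0$ uniformly on compact subsets of $\Omega$ and on each ray $\{r\xi:r\ge1\}\subset\Omega$. Moreover, $\limsup h_m(\xi_m)\le h(\xi)$ whenever $\xi_m\to\xi\in\mathbb C$.

*Proof.* Multiply the nodes and the zeros of $Q_m$ by $m^2$, and give each point the mass $1/m$. Away from $0$, the node measures tend to the measure $\nu$ with

$$
\nu(x,\infty)=\frac{a}{\pi\sqrt x},\qquad \nu(-\infty,-x)=\frac{b}{\pi\sqrt x}\qquad(x>0).
$$

Call the zero measures $\mu_m$. The zeros lie inside the convex hull of the nodes, and there is a node between any two of them [5]. Hence $\mu_m(|x|>R)\le CR^{-1/2}$. Every subsequence therefore has a further subsequence converging to a probability measure $\mu$, with $\mu\le\nu$ away from $0$.

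Write $V^\mu(\xi)=\int\ln|\xi-x|\,d\mu(x)$ and $h_m=w_m+V^{\mu_m}$. We may assume $w_m\to w\in[-\infty,\infty]$. The tail bound and the upper semicontinuity of the logarithm give

$$
\limsup V^{\mu_m}(\xi_m)\le V^\mu(\xi)\qquad(\xi_m\to\xi).\tag{12}
$$

We claim that

$$
w+V^\mu\le0\ \text{ on }\operatorname{supp}(\nu-\mu)\setminus\{0\},\qquad w+V^\mu\ge0\ \text{ on }\operatorname{supp}\mu.\tag{13}
$$

Near a point $x$ of the first set, the rescaled nodes have spacing of order $1/m$ and outnumber the zeros. So there are rescaled nodes $x_m\to x$ at distance at least $c/m$ from all zeros. By interlacing, the zeros within $\epsilon$ of $x_m$ contribute $O(\epsilon|\ln\epsilon|)+o(1)$ to $V^{\mu_m}(x_m)$. Thus $V^{\mu_m}(x_m)\to V^\mu(x)$, which is finite. These nodes have index $k=O(m)$ and weight $\sigma_k\ge ck^{-4}$. The bound $\sigma_kQ_m(t_k)^2\le1$ gives the first inequality. Since $\nu$ has infinite mass, the first set is nonempty, so $w<\infty$.

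Next let $y$ be a zero of $Q_m$, and let $T$ be the diameter of $\operatorname{supp}\sigma$. Gauss quadrature gives

$$
T^{-2}\le\int\frac{Q_m(t)^2}{(t-y)^2}\,d\sigma\le\gamma_0\,Q_m'(y)^2 .
$$

By Cauchy's estimate, each $x\in\operatorname{supp}\mu$ is a limit of points $\xi_m$ with $|Q_m(\xi_m/m^2)|\ge cm^{-3}$. Now (12) gives the second inequality. It follows that $w$ is finite, and that $\mu$ has finite energy and no atom at $0$.

To solve (13), let $\omega_v$ be the arcsine probability measure on $[-\beta/v^2,\alpha/v^2]$, and put $\mu^*=\int_0^1\omega_v\,dv$. Then

$$
h=w^*+V^{\mu^*},\qquad w^*=\ln\frac4{\alpha+\beta}-2.\tag{14}
$$

Equations (6) say exactly that $\nu=\int_0^\infty\omega_v\,dv$. Thus $\nu-\mu^*$ is positive and supported on $[-\beta,\alpha]$. The function $h$ vanishes there and is nonnegative everywhere.

By (13), $w+V^\mu-h$ is therefore nonnegative on the positive part of $\mu-\mu^*$ and nonpositive on its negative part. Integration gives

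$$
\iint\ln\frac1{|x-y|}\,d(\mu-\mu^*)(x)\,d(\mu-\mu^*)(y)\le0 .
$$

For two probability measures with finite energies and finite logarithmic moments, this integral is positive unless they coincide [14]. Hence $\mu=\mu^*$. Evaluating (13) at a nonzero point of $(-\beta,\alpha)$ gives $w=w^*$.

The whole sequence thus converges. The assertions follow from (12), the tail bound, and the identity $h_m-h=w_m-w^*+\int\ln|1-x/\xi|\,d(\mu_m-\mu^*)$. ∎

*The Laplace integral.* The second lemma shows that no cancellation changes the exponent.

**Lemma 2.** For $l=1,2$, let $I_m^{(l)}=\int e^{-s}s\,M_m(s^2)\,Q_m(s^{-2})^{-l}\,ds$, along the path of (1). Then $m^{-1}\ln|I_m^{(l)}|\to-l\,g(u_{1/l})$.

*Proof.* Put $s=mW$ and $u=W^{-2}$. Here $W$ ranges over the open first quadrant, or over $|\arg W|<\pi/4$ if $a=0$.

On compact sets, $cm^{-4}\le|M_m|\le C$. The lower bound follows by taking the imaginary part of $zM_m=\int Q_m^2\,d\sigma/(z^{-1}-t)$, or the real part if $a=0$. So the integrand is $e^{-m\Phi_m(W)}$ with $\Phi_m$ analytic. By Lemma 1, $\mathrm{Re}\,\Phi_m\to\mathrm{Re}\,\Phi$ locally uniformly, where

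$$
\Phi=W+l\int_0^1G(v^2u)\,dv=W+l\,[G(u)-W\Psi(u)],\qquad \frac{d\Phi}{dW}=1-l\,\Psi(u).\tag{15}
$$

The second form follows by partial integration. Consequently all derivatives of $\Phi_m$ converge to those of $\Phi$.

We now construct a path through the saddle. Suppose $a>0$. By (6), the Schwarz–Christoffel map $\Psi$ sends $-\beta,0,\alpha$ to $-b,0,ia$. It maps the lower half-plane conformally onto

$$
\{\mathrm{Re}\,\psi>-b,\ \mathrm{Im}\,\psi<a\}\setminus\big([-b,0]+i[0,a]\big).
$$

This domain contains the positive axis, so $u_\psi$ exists and is unique. Moreover,

$$
-\frac{dW}{d\psi}=\frac{\sqrt{u-\alpha}\sqrt{u+\beta}}{2u^2}.
$$

Let $\chi$ be the argument of this expression. It is a bounded harmonic function. On the four real intervals cut out by $-\beta,0,\alpha$, from left to right, its boundary values are $\pi,\frac{3\pi}2,-\frac\pi2,0$. Those of $\frac\pi2-\arg\Psi$ are at least $\pi,\frac{3\pi}2,0,0$. The maximum principle gives

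$$
-\tfrac\pi2<\chi<\tfrac\pi2-\arg\Psi .
$$

Hence $\mathrm{Re}\,(dW/d\psi)<0$ on the curve $W=u_\psi^{-1/2}$, $\psi>0$. For $a=0$ we have $\Psi=2\sqrt{u+b^2/4}-b$. The curve is then the positive axis, and the same inequality holds.

Along the curve, $d\,\mathrm{Re}\,\Phi=(1-l\psi)\,d\,\mathrm{Re}\,W$. So $\mathrm{Re}\,\Phi$ has a unique, nondegenerate minimum at the saddle $W_*$ given by $\psi=1/l$. Its value there is $l\,g(u_{1/l})$.

As $\psi\to\infty$, $W\to0$. As $\psi\to0$, expansion of (7) at $u=0$ shows that $W\to\infty$ with argument tending to $\pi/6$, $\pi/4$ or $0$, according as $ab>0$, $b=0$ or $a=0$.

Take an arc of the curve from $W_1$ to $W_2$, and join it radially to $0$ and to $\infty$. On the initial segment, Lemma 1 and $h(\xi)\ge\ln|\xi|-C$ apply. On the final ray, $M_mQ_m^{-l}$ is bounded uniformly in $m$, by the left sides of (4). For $|W_1|$ small and $\mathrm{Re}\,W_2$ large, both pieces are exponentially smaller than $e^{-m\,\mathrm{Re}\,\Phi(W_*)}$.

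Finally, $\Phi_m$ has a saddle $W^{(m)}\to W_*$. Translate the arc by $W^{(m)}-W_*$. Laplace's method, which is uniform because the derivatives of $\Phi_m$ converge, gives

$$
|I_m^{(l)}|\sim\big(2\pi m/|\Phi''(W_*)|\big)^{1/2}\,e^{-m\,\mathrm{Re}\,\Phi_m(W^{(m)})}.\qquad∎
$$

*Proof of Theorem 1.* By (4), $L-BP_N=I_m^{(2)}$, which proves (8). For $a=0$, use $\beta=b^2/4$ and the formula for $\Psi$ above. For $b=0$, use $\alpha=a^2/4$ and $\Psi=2\sqrt{u-\alpha}+ia$. This gives (9).

Only the node positions and the bound $\sigma_k\ge ck^{-4}$ were used, so (8) holds for every $\tilde\sigma$. By scaling, $g(u_1)=\kappa(a/2,b/2)$.

For the upper bound in (b), approximate the function $\tilde f$ belonging to $\tilde\sigma$ by

$$
\int\frac{Q_N(1/z)-Q_N(t)}{Q_N(1/z)\,(1-tz)}\,d\tilde\sigma(t).
$$

This involves only the first $N$ moments of $\tilde\sigma$. By the Cauchy–Schwarz inequality, its error is at most $C/|Q_N(1/z)|$ on the path of Lemma 2 with $l=1$, $m=N$. Integrate it up to $s=NW_2$ and discard the final ray, on which $\tilde f$ is bounded. The total error is at most $e^{-Ng(u_1)+o(N)}$.

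For the lower bound, let $\|Q_N\|$ be the supremum of $|Q_N|$ over the nodes. The two admissible measures $(1\pm Q_N/(2\|Q_N\|))\,\sigma$ share their first $N$ moments. By (4), their Borel sums differ by $I_N^{(1)}/\|Q_N\|$.

It remains to check $\|Q_N\|\le e^{o(N)}$. At nodes with $N^2|t_k|\ge\epsilon$, use $\sigma_kQ_N(t_k)^2\le1$. At the others, use the last assertion of Lemma 1 and let $\epsilon\to0$, noting that $h$ is continuous with $h(0)=0$. ∎

*The error of the delta transformation.* We turn to Theorem 2. In terms of the Legendre polynomials $P_n$,

$$
\Pi_n(X):=\sum_jp_{nj}X^j=\tfrac12\,[P_n(1-2X)+P_{n-1}(1-2X)].
$$

We need the following classical properties [5,15]. The zeros $y_i$ of $\Pi_n$ lie in $(0,1]$, with $\Pi_n(1)=0$ and $\sum y_i=n^2/(2n-1)$. Laplace's integral gives $|\Pi_n(X)|\le e^{ng_0(X)}$, where $g_0$ is the Green function of $[0,1]$. As $n\to\infty$,

$$
\Pi_n(-\sinh^2\theta)\sim\sqrt{\frac{\coth\theta}{4\pi n}}\,e^{2n\theta},\qquad |\Pi_n(\cosh^2\theta)|\sim\sqrt{\frac{\tanh\theta}{4\pi n}}\,e^{2n\theta}.\tag{16}
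$$

The first formula is uniform as $n|\theta|\to\infty$, for $\theta>0$ and for small complex $\theta$ with $|\arg\theta|\le\pi/3$. The second is uniform for $\theta\ge c$. For $0<\theta<\pi/2$,

$$
\Pi_n(\sin^2\theta)=\sqrt{\frac{\cot\theta}{\pi n}}\,\Big[\cos\Big(2n\theta-\frac\pi4\Big)+o(1)\Big],\qquad|\Pi_n(\sin^2\theta)|\le\frac C{\sqrt{n\sin2\theta}},\tag{17}
$$

the first at fixed $\theta$ and the second uniformly. By (16), for $0<r<r'$ we have $\Pi_n(-rx)/\Pi_n(-r'x)\to0$ as $n$ and $n^2x$ tend to infinity.

Let $\tau$ be the node of largest modulus and $\sigma_\tau$ its weight. Put

$$
x=t/\tau,\qquad X=\frac1{\tau z},\qquad e_j=\frac{\sigma_\tau\tau^{j+1}}{\gamma_{j+1}},\qquad \Delta_n(X)=\sum_jp_{nj}e_jX^j .
$$

For $a\ne b$, the family in (3) that contains $\tau$ dominates the other term by term. Hence $e_j>0$ and $e_j\to1$. Inserting $f-F_j=X^{-j}\int x^{j+1}d\sigma/(X-x)$ in (5) gives the exact formula

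$$
f-\delta_n=\frac1{\Delta_n(X)}\int\frac{x\,\Delta_n(x)}{X-x}\,d\sigma.\tag{18}
$$

Let $ab>0$. The scaled nodes are then $k^{-2}$ and $-q^2k^{-2}$. Write $\lambda\sigma_\tau$ for the weight at $x=-q^2$. Since $1/e_j-1$ decreases geometrically, finitely many terms of the geometric series give

$$
e_j=\sum_{k=1}^{k_0}A_kk^{-2j}+A(-q^2)^j+O(r^j),\tag{19}
$$

with $A_1=1$, $A=\lambda q^2$ and some $r\in[q^2/4,q^2)$. All products of $-q^2$ with a node other than $1$ have smaller modulus and go into the remainder. Because the $p_{nj}$ alternate in sign,

$$
\Delta_n(X)=\sum_kA_k\Pi_n(X/k^2)+A\,\Pi_n(-q^2X)+O\big(\Pi_n(-r|X|)\big).\tag{20}
$$

This displays the cause of the divergence. The polynomial $\Pi_n$ is bounded on $[0,1]$, but a pole on the opposite side of the origin makes (18) sample it at $-q^2$, where it grows like $\rho^{2n}$.

To control the principal value, we must also exclude complex zeros of $\Delta_n$ extremely close to the axis. We allow $q=1$ for use in the QCD example.

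**Lemma 3.** Let real numbers $e_j$, with $e_0\ne0$, satisfy (19), where $0<r<q^2\le1$ and $A_1,A>0$. If $q=1$, assume $A<A_1$. Then there are $K\ge2$ and $K'$ such that, for large $n$:

1. $\Delta_n$ has no nonreal zero with $|\arg X|\le n^{-K}$.
2. On $\arg X=-n^{-K}$, one has $|\Delta_n(X)|\ge n^{-K'}\Pi_n(-q^2|X|)$.
3. On that ray, $\Delta_n(X)\sim A\,\Pi_n(-q^2|X|)$ when $|X|\le1$ and $n^2|X|\to\infty$.

*Proof.* For $|\arg X|\le n^{-2}$ we have $\Pi_n(-q^2X)=\Pi_n(-q^2|X|)(1+O(1/n))$ and $ng_0(X)=ng_0(|X|)+O(1)$. Fix $x_1>1$ with $x_1-1<q^2x_1$, and a large constant $Y_0$. There are three ranges.

*Range $Y_0n^{-2}\le|X|\le x_1$.* The sum in (20) is bounded for $|X|\le1$. For $1\le|X|\le x_1$ it is exponentially smaller than $\Pi_n(-q^2|X|)$, by the choice of $x_1$. By (16), the term with $A$ therefore dominates when $Y_0$ is large. This gives all three claims here.

*Range $|X|\ge x_1$.* Put $Z=1/X$ and

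$$
E_n(Z)=\frac{A_1\Pi_n(X)}{A\,\Pi_n(-q^2X)}=(-1)^n\frac{A_1}{A}\prod_i\frac{1-y_iZ}{q^2+y_iZ}.
$$

Near $[0,1/x_1]$, a shift of $Z$ by $O(1/n)$ changes the numerator and denominator products by bounded factors. So within distance $1/n$ of this segment, (16) and (20) give

$$
\frac{\Delta_n(X)}{A\,\Pi_n(-q^2X)}=1+E_n+o(1)\,(1+|E_n|).\tag{21}
$$

On the segment, $-E_n'/E_n$ lies between $cn$ and $Cn$, and its derivative is $O(n)$. Also $|E_n(0)|\ge1+c$ and $E_n(1/x_1)\to0$. Thus $|E_n|=1$ at exactly one point $Z_n$ of the segment, and $Z_n\ge c/n$.

On a disc $Z=Z_n+v/n$, $|v|\le\epsilon$, with $\epsilon$ small and fixed, (21) equals $1+(-1)^ne^{-D_nv}+o(1)$, where $c\le D_n\le C$. For even $n$ this is bounded away from zero. For odd $n$, Rouché's theorem gives exactly one zero $Z_n'=Z_n+o(1/n)$, which is real by conjugation symmetry. The modulus of (21) is then at least $cn|Z-Z_n'|$, hence at least $cn^{-K}$ on the ray.

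In the rest of the sector, $\big|\ln|E_n|\big|\ge c$, so (21) is bounded away from zero.

*Range $|X|\le Y_0n^{-2}$.* Here $\Delta_n(Y/n^2)=H(Y,n^{-2})$, where

$$
H(Y,\eta)=\sum_{j\ge0}\frac{e_j(-Y)^j}{j!^2}\prod_{i=0}^{j-1}(1-i^2\eta).
$$

This function is jointly analytic for $|Y\eta|<1$, and $H(0,\eta)=e_0\ne0$. By the Weierstrass preparation and Puiseux theorems, on a disc containing $|Y|\le Y_0$ it is a nonvanishing function times a finite product $\prod_i(Y-Y_i(\eta))$. Each $Y_i$ is a convergent series in a root of $\eta$, with $Y_i(0)\ne0$.

For small $\eta>0$, each $|\mathrm{Im}\,Y_i(\eta)|$ therefore either vanishes identically or exceeds a fixed power of $\eta$. For $K$ large, the sector then contains no nonreal zero, and each factor is at least $cn^{-K}$ on the ray. Since $\Pi_n(-q^2|X|)$ is bounded in this range, the lemma follows. ∎

*Proof of Theorem 2(a).* We integrate along the ray $\arg z=n^{-K}$.

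If $a>b$, Lemma 3 applies, and $q^2|X|=\ell^2/|s|^2$. Put $A'=A$.

If $a<b$, then $X=-\ell^2/s^2$. For real $s$ all terms of $\Delta_n$ are positive, and $e_j-1$ decreases geometrically. So with $K=2$, $\Delta_n$ is comparable to $\Pi_n(-|X|)$ between the axis and the ray, and asymptotic to it as $n^2|X|\to\infty$. Put $A'=1$.

In both cases no pole lies strictly between the axis and the ray, so $BW_N$ is the real part of the ray integral.

By (20), $\Delta_n(1)=A\Pi_n(-q^2)$ and $\Delta_n(-q^2)=\Pi_n(-q^2)$, up to $O(\Pi_n(-r))$. At all other nodes, $\Delta_n=O(\Pi_n(-r))$. Since $|x/(X-x)|\le Cn^K$ on the ray,

$$
\int\frac{x\,\Delta_n(x)}{X-x}\,d\sigma=\frac{\lambda\sigma_\tau q^2(1+q^2)}{(X-1)(X+q^2)}\,\Pi_n(-q^2)+O\big(n^K\Pi_n(-r)\big).\tag{22}
$$

In the window $n^{1/4}\le|s|\le n^{3/4}$ we have $X\to0$ and $n^2|X|\to\infty$. There (18) and (22) give, uniformly,

$$
\delta_n-f\sim\frac{\lambda\sigma_\tau(1+q^2)}{A'}\,\frac{\Pi_n(-q^2)}{\Pi_n(-\ell^2/|s|^2)} .
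$$

Outside the window, $|\delta_n-f|$ is at most a fixed power of $n$ times this expression. That part of the integral is $O(\Pi_n(-q^2)e^{-cn^{3/4}})$.

By (16), the remaining integral is

$$
J_n=\int_{n^{1/4}}^{n^{3/4}}\frac{e^{-s}s\,ds}{\Pi_n(-\ell^2/s^2)}\sim\int_0^\infty\sqrt{4\pi n\ell s}\;e^{-s-2n\ell/s}\,ds\sim2\sqrt2\,\pi\ell n\,e^{-\sqrt{8\ell n}}.\tag{23}
$$

The saddle is $s=\sqrt{2n\ell}$. Near it, replacing $\operatorname{arcsinh}(\ell/s)$ by $\ell/s$ changes the exponent by $O(n^{-1/2})$.

Finally, $\lambda\sigma_\tau/A'=\sigma_1^+\max(1,a^2/b^2)$. Using (16) with $\sinh\theta=q$ gives (10). ∎

*Proof of Theorem 2(b),(c).* Now $X=-\ell^2/s^2$, with $\ell=\pi/b$ in (b) and $\ell=i\pi/a$ in (c). In both cases $\sigma_\tau=2/\ell^4$, and $\mathrm{Re}\,X\le0$ on the path. With Riemann's zeta function, $e_j=1/\zeta(2j+6)$. In terms of the Möbius function $\mu(d)$, therefore,

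$$
\Delta_n(X)=\sum_{d\ge1}\mu(d)\,d^{-6}\,\Pi_n(X/d^2).
$$

The zeros of $\Pi_n$ are positive, so $|\Pi_n|$ increases along rays in $\mathrm{Re}\,X\le0$. Hence $|\Delta_n|\ge(2-\zeta(6))|\Pi_n|$ on the path, and $\Delta_n\sim\Pi_n$ in the window. Formula (18) becomes

$$
\delta_n-f=\frac{\sigma_\tau}{\Delta_n(X)}\sum_{k,d\ge1}\frac{\mu(d)\,\Pi_n\big((kd)^{-2}\big)}{k^4d^6\,(1-k^2X)} .
$$

Group the terms by $M=kd$. The term $M=1$ vanishes, and (17) gives $|\Pi_n(M^{-2})|\le C\sqrt{M/n}$. By dominated convergence, the double sum is $(\pi n)^{-1/2}[S_n+o(1)]$ in the window. It is bounded on the whole path, so the rest of the integral is $O(e^{-cn^{3/4}})$.

Equation (23) now gives (11). It also holds along the path of case (c), where the exponent is $-e^{i\pi/4}(|s|+2n|\ell|/|s|)$.

For $n\not\equiv2\pmod3$, the term $M=2$ of $S_n$ has modulus at least $\frac3{64}3^{1/4}/\sqrt2>0.0436$. The other terms total at most $\int_{5/2}^\infty x^{-7/2}dx<0.0405$. ∎

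*Predicted coefficients.* Ref. [1] also compares the values of $\gamma_N$ obtained by re-expanding the approximants. By (4), the Padé error is the inverse square of the leading coefficient of $Q_m$. So (14) gives

$$
\gamma_N-\gamma_N^{\rm Pad\acute e}=\big[e^2(\alpha+\beta)/N^2\big]^N e^{o(N)} .
$$

For the delta transformation, let $ab>0$ and $a\neq b$, and expand (18) at $X=\infty$. We have $\int x\Delta_n\,d\sigma=\sigma_\tau\Pi_n(1)=0$ and $\int x^2\Delta_n\,d\sigma\sim\lambda\sigma_\tau q^2(1+q^2)\Pi_n(-q^2)$. Since $p_{nn}\sim(-4)^n/(2\sqrt{\pi n})$,

$$
1-\gamma_N^{\rm Weniger}/\gamma_N\sim(-1)^n\lambda\,q^{3/2}(1+q^2)^{5/4}\,(\rho/2)^{2n}.\tag{24}
$$

This relative error grows exponentially for $q>3/4$. For $q<3/4$ it tends to zero although the resummed values diverge, so good predictions do not validate the resummation. Table I shows that (24) is close to two of the values published in [1] already at $N=6$.

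| $b/a$ | right side of (24) | from Table I of [1] |
|---|---|---|
| 0.5 | 0.020 | 0.021 |
| 1.5 | 0.216 | 0.222 |

TABLE I. Relative error of the Borel–Weniger prediction of $\gamma_6$, which corresponds to $c_{13}$ in [1].

**(2)** Our second example is the Bjorken polarized sum rule. An all-order statement needs all coefficients, so we take the large-$\beta_0$ limit in the V scheme. With $y=\beta_0\alpha_s/\pi>0$, the perturbative correction is $\beta_0^{-1}\,\mathrm{PV}\!\int_0^\infty e^{-z/y}B(z)\,dz$, where [16]

$$
B(z)=\frac{8/9}{1-z}+\frac{4/9}{1+z}-\frac{5/18}{1-z/2}-\frac{1/18}{1+z/2}.\tag{25}
$$

Since $B$ is rational, its Padé approximants become exact at finite order, as noted in [17]. Let $BW_N$ now denote the integral with $B$ replaced by (5).

**Theorem 3.** For every $y>0$, $BW_N\to+\infty$, and with $n=N-2$,

$$
\ln BW_N=2n\ln(1+\sqrt2)-3\,(n^2/y)^{1/3}+O(\ln n).\tag{26}
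$$

*Proof.* All Taylor coefficients $\gamma_j$ of (25) are positive. Formula (18) does not require positive weights, and the normalization of $e_j$ cancels in it. Take $\tau=1$ and

$$
e_j=1/\gamma_{j+1}=\tfrac32+\tfrac34(-1)^j+O(2^{-j}).
$$

Lemma 3 applies with $q=1$, $A_1=\frac32$, $A=\frac34$ and $r=\frac12$. On its ray, (20) shows that the integral in (18) equals

$$
\frac{4\,\Pi_n(-1)}{3(X^2-1)}+O\big(n^K\Pi_n(-\tfrac12)\big).
$$

For $n^{1/2}\le|z|\le n^{3/4}$, this gives $\delta_n-B\sim\frac{16}9\Pi_n(-1)/\Pi_n(-1/|z|)$. By the lower bound of Lemma 3, the rest of the ray contributes $O(\Pi_n(-1)e^{-cn^{3/4}})$.

By (16), the exponent to be minimized is $z/y+2n\operatorname{arcsinh}z^{-1/2}$. Its minimum lies near $z=(ny)^{2/3}$ and equals $3(n^2/y)^{1/3}+O(1)$. Together with $\ln\Pi_n(-1)=2n\ln(1+\sqrt2)+O(\ln n)$, this proves (26). ∎

In summary, Borel–Padé converges geometrically for the Euler–Heisenberg Lagrangian in every constant field, including its imaginary part. Borel–Weniger converges more slowly than any geometric sequence in a pure magnetic field. In both examples it diverges when poles lie on both sides of the origin of the $z$ plane. For a pure electric field we obtained the Borel–Weniger rate only on the rotated path, and its principal value version is not settled here. We have not treated the energy density considered in [1], or QCD beyond the large-$\beta_0$ limit.
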